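\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\law}{\stackrel{\mathcal L}{\longrightarrow}}
\newcommand{\Nt}{\lfloor nt \rfloor}

\begin{document}

\title{An elementary proof of the weak convergence of the Stratonovich integral for a class of Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harnett and Nualart showed that, under six conditions on the covariance of a Gaussian process $X$, the trapezoidal sums for $\int f'(X)\,dX$ converge in law. The limit differs from the ordinary chain rule by an It\^o integral of $f'''(X)$ against an independent Gaussian martingale. We give a short proof of this theorem under the same conditions. The main tool is integration by parts for a finite Gaussian vector. One estimate, obtained from the triangle inequality, gives both tightness and the law of the limit. The proof applies to every $f\in{\mathcal C}^8$, with no growth condition.
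\end{abstract}

\section{Introduction}
Given a centered Gaussian process $X=\{X_t, t\ge0\}$ and a smooth function $f:\R\to\R$, consider the trapezoidal sums
\begin{equation}\label{Phi}
\Phi_n(t)=\frac12\sum_{j=0}^{\Nt-1}\left[f'(X_{\frac jn})+f'(X_{\frac{j+1}n})\right]\left(X_{\frac{j+1}n}-X_{\frac jn}\right),
\end{equation}
which approximate the Stratonovich integral $\int_0^tf'(X_s)\,d^\circ X_s$. For fractional Brownian motion (fBm) with Hurst parameter $H>1/6$, this integral obeys the ordinary chain rule (\cite{ChNu,GNRV}). At $H=1/6$, Nourdin, R\'eveillac and Swanson \cite{NRS} found that the sums converge in law, and that a new term appears:
\begin{equation}\label{cov}
f(X_t)\stackrel{\mathcal L}{=}f(X_0)+\int_0^tf'(X_s)\,d^\circ X_s-\frac{\sqrt6}{12}\int_0^tf'''(X_s)\,dB_s .
\end{equation}
Here $B$ is a scaled Brownian motion independent of $X$. Harnett and Nualart \cite{HN} extended \eqref{cov} to all processes that satisfy six covariance conditions. They applied a central limit theorem for multiple Skorohod integrals (\cite{NoNu}), whose hypotheses lead to products of up to six such integrals. Four error terms are estimated separately, and tightness uses the Meyer inequalities.

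Later proofs of formulas like \eqref{cov} start from a central limit theorem for the unweighted power variations, and then insert the weights by a big block/small block argument. Binotto, Nourdin and Nualart \cite{BNN} did this for general symmetric sums of fBm. Harnett, Jaramillo and Nualart \cite{HJN} did it for a class of self-similar processes, with $f\in{\mathcal C}^{10}$ in the trapezoidal case. Both papers control the blocking error and prove tightness by Malliavin calculus. Liu and Tindel \cite{LT} turned the blocking step into a general transfer principle based on discrete rough paths.

In this paper we prove the full theorem of \cite{HN} directly. We do not use a prior central limit theorem, a blocking approximation, the product formula for multiple integrals, or the Meyer inequalities. The proof rests on three observations.
\begin{itemize}
\item After a sum that nearly telescopes is removed, the third and fifth order terms of the Taylor expansion form a single expression, which can be integrated by parts three times. The remaining errors are small without any probabilistic cancellation.
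\item The integration by parts involves derivatives in the direction of only one increment at a time. Away from $t=0$, the triangle inequality bounds these derivatives well enough.
\item For the resulting sums $S$, the same formula and the same bounds handle both $\E[S\cdot S^3]$ and $\E[Se^{iuS}]$. The first gives tightness, and the second identifies the limit.
\end{itemize}

The paper is arranged as follows. Section 2 contains the integration by parts formula and two criteria for convergence. In Section 3 we list the covariance conditions and prove the theorem. Section 4 recalls some processes to which it applies, and Section 5 proves a deterministic lemma used in Section 3.

Several ideas are borrowed. Identifying a mixed Gaussian limit by integration by parts and a differential equation for the characteristic function is the method of Nourdin and Nualart \cite{NoNu}. Our Section 3.4 is closest to the form it takes in Nourdin and R\'eveillac \cite{NoRe}, who treat weighted quadratic variations of fBm with $H=1/4$. The midpoint Taylor expansion is used in \cite{GNRV,NRS}, and the use of increments of $f''$ with Abel summation comes from Lemma 3.6 of \cite{HN}. Testing an integration by parts identity against a power is a familiar way to bound moments in Stein's method (see, for example, \cite{Chatterjee}).

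\section{Preliminaries and notation}
In this section $X$ is any centered Gaussian process with continuous paths. Fix an integer $T\ge1$, and let ${\mathcal F}_T=\sigma(X_t,\,0\le t\le T)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For integers $n\ge1$ and $0\le j,k<nT$, put
\[
\Delta_j=X_{\frac{j+1}n}-X_{\frac jn},\qquad \hat X_j=\tfrac12\left(X_{\frac jn}+X_{\frac{j+1}n}\right),\qquad d_{jk}=1+|j-k|,
\]
\[
\alpha_{jk}=\E[\Delta_j\hat X_k],\qquad \beta_{jk}=\E[\Delta_j\Delta_k],\qquad v_j=\beta_{jj}.
\]
The dependence on $n$ is left implicit.

\subsection{Gaussian integration by parts}
Let $G=g(X_{r_1},\dots,X_{r_m})$, where $g$ is a complex-valued ${\mathcal C}^1$ function. Define
\[
D_jG=\sum_{l=1}^m\partial_lg(X_{r_1},\dots,X_{r_m})\,\E[\Delta_jX_{r_l}].
\]
This is the ordinary derivative of $G$, viewed as a function of the path, in the direction $t\mapsto\E[\Delta_jX_t]$. It obeys the product and chain rules. On a function of $(y,x)=(\hat X_k,\Delta_k)$ it acts as $\alpha_{jk}\partial_y+\beta_{jk}\partial_x$. If $g$ and its gradient grow at most polynomially, then
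\begin{equation}\label{ibp}
\E[\Delta_jG]=\E[D_jG].
\end{equation}
To see this classical formula, write the Gaussian variables as linear combinations of independent standard normals, and integrate by parts in each coordinate.

Let $\mathcal S$ be the class of such $G$ for which $g$ is ${\mathcal C}^3$ and its derivatives of order at most three grow at most polynomially.

\begin{lemma}\label{duality}
Let $q(y,x)$ be a polynomial in $x$ whose coefficients are compactly supported ${\mathcal C}^3$ functions of $y$, and let $p=(x-v_j\partial_x)^3q$. Then for $G\in\mathcal S$,
\[
\E\left[p(\hat X_j,\Delta_j)\,G\right]=\sum_{l=0}^3\binom3l\alpha_{jj}^l\,\E\left[\partial_y^lq(\hat X_j,\Delta_j)\,D_j^{3-l}G\right].
\]
\end{lemma}
\begin{proof}
Apply \eqref{ibp} to $q(\hat X_j,\Delta_j)G$. With all functions evaluated at $(\hat X_j,\Delta_j)$, this gives
\[
\E[(xq-v_j\partial_xq)\,G]=\E[q\,D_jG]+\alpha_{jj}\E[(\partial_yq)\,G].
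\]
Use this identity three times, noting that $\partial_y$ commutes with $x-v_j\partial_x$.
\end{proof}

\subsection{Criteria for convergence}
By a {\em test variable} we mean $Z=\phi(X_{r_1},\dots,X_{r_m})$, where $r_1,\dots,r_m\in(0,T]$ and $\phi$ is smooth and bounded with bounded derivatives. Test variables are dense in $L^2({\mathcal F}_T)$; the time $0$ is not needed because $X$ is continuous. The next lemma is a form of the differential equation argument of \cite{NoNu,NoRe}.

\begin{lemma}\label{ode}
Let $S_n$ and $\Gamma$ be real ${\mathcal F}_T$-measurable random variables, with $\sup_n\|S_n\|_2<\infty$ and $\Gamma$ bounded. Suppose that for every $u\in[0,1]$ and every test variable $Z$,
\begin{equation}\label{stein}
\lim_{n\to\infty}\E\left[Z(S_n-iu\Gamma)e^{iuS_n}\right]=0 .
\end{equation}
Then $\E[Ze^{iS_n}]\to\E[Ze^{-\Gamma/2}]$ for every bounded ${\mathcal F}_T$-measurable $Z$.
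\end{lemma}
\begin{proof}
The factor multiplying $Z$ in \eqref{stein} is bounded in $L^2$, so \eqref{stein} extends to all $Z\in L^2({\mathcal F}_T)$. For bounded $Z$, let $H_n(u)=\E[Ze^{(u^2-1)\Gamma/2}e^{iuS_n}]$. Then
\[
H_n'(u)=i\,\E\left[Ze^{(u^2-1)\Gamma/2}(S_n-iu\Gamma)e^{iuS_n}\right]
\]
is uniformly bounded on $[0,1]$ and tends to zero pointwise. Hence $H_n(1)-H_n(0)\to0$.
\end{proof}

For relative compactness we use Kolmogorov's criterion (\cite{RY}, Chapter XIII, Section 1): continuous processes $U_n$ with $U_n(0)=0$ and $\|U_n(t)-U_n(s)\|_4\le C|t-s|^{1/2}$, for a constant $C$ independent of $n$, form a tight sequence in ${\mathcal C}[0,T]$.

\section{Convergence of the Stratonovich integral}
\subsection{Covariance conditions}
Let $X$ be a centered Gaussian process. The following are the conditions of \cite{HN}. For each $T>0$ there are a constant $C$ and exponents
\[
\tfrac12<\theta<1,\qquad\nu>1,\qquad\tfrac16<\lambda\le\tfrac13,\qquad\gamma>1
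\]
such that (i)--(v) hold whenever $0<s\le1$ and $s\le r,t\le T$.
\begin{enumerate}[(i)]
\item $\E[(X_t-X_{t-s})^2]\le Cs^{1/3}$.
\item $\left|\E[X_t^2-X_{t-s}^2]\right|\le Cs^{1/3+\theta}(t-s)^{-\theta}$ when $t>s$.
\item When $t\ge4s$,
\[\left|\E[(X_t-X_{t-s})^2-(X_{t-s}-X_{t-2s})^2]\right|\le Cs^{1/3+\nu}(t-2s)^{-\nu}.\]
\item When $|t-r|\ge2s$ and $t\ge2s$,
\[\left|\E[X_r(X_t-X_{t-s})]\right|\le Cs\left((t-s)^{\lambda-1}+|t-r|^{\lambda-1}\right).\]
In all other cases the left side is at most $Cs^\lambda$.
\item When $t\wedge r\ge2s$ and $|t-r|\ge2s$,
\[\left|\E[(X_t-X_{t-s})(X_r-X_{r-s})]\right|\le Cs^{1/3+\gamma}|t-r|^{-\gamma}.\]
\item There is a continuous nondecreasing function $\eta$, with $\eta(0)=0$, such that for all $t\ge0$,
\[\lim_{n\to\infty}\sum_{j,k=0}^{\Nt-1}\beta_{jk}^3=\eta(t).\]
\end{enumerate}
By (i), $X$ has a continuous version, and we always work with it. The next result contains Theorem 3.1 of \cite{HN}, where $f$ is ${\mathcal C}^\infty$ with derivatives of polynomial growth.

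\begin{theorem}\label{main}
Suppose that $X$ satisfies (i)--(vi) and that $f\in{\mathcal C}^8(\R)$. Let $B_t=W_{\eta(t)}$, where $W$ is a standard Brownian motion independent of $X$. Then, as $n\to\infty$,
\[
\left(X_t,\Phi_n(t)\right)_{t\ge0}\law\left(X_t,\ f(X_t)-f(X_0)+\frac{\sqrt6}{12}\int_0^tf'''(X_s)\,dB_s\right)_{t\ge0}
\]
in the Skorohod space ${\mathbf D}([0,\infty);\R^2)$.
\end{theorem}

We start with two reductions. Since the limit is continuous, it suffices to prove convergence on $[0,T]$ for each integer $T\ge1$. We may also assume that {\em $f$ has compact support}. Indeed, replace $f$ by a compactly supported ${\mathcal C}^8$ function that agrees with it on $[-L-1,L+1]$. Neither side changes on $[0,T]$ outside the event $\{\sup_{t\le T}|X_t|>L\}$. The probability of this event does not depend on $n$, and it tends to zero as $L\to\infty$.

The proof now has four steps. Section 3.2 reduces $\Phi_n$ to a sum $F_n$, and Section 3.3 gives the basic estimates for that sum. Section 3.4 finds the limit of its increments, and Section 3.5 proves tightness and concludes. From here on, $C$ may vary from line to line and may depend on $X$, $f$ and $T$, but never on $n$ or on the summation indices.

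First we rewrite (i)--(v) on the grid.

\begin{lemma}\label{grid}
We have $v_j\le Cn^{-1/3}$ for $0\le j<nT$. Moreover, for $1\le j,k<nT$ and $1/n\le r\le T$:
\begin{enumerate}[(a)]
\item $|\alpha_{jj}|\le Cn^{-1/3}j^{-1/2}$;
\item $\sum_{l=1}^{nT-1}|v_l-v_{l-1}|\le Cn^{-1/3}$;
\item $|\E[\Delta_jX_r]|\le Cn^{-\lambda}\left(j^{\lambda-1}+(1+|j-nr|)^{\lambda-1}\right)$;
\item $|\beta_{jk}|\le Cn^{-1/3}d_{jk}^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $s=1/n$ and $t=(j+1)/n$. The bound on $v_j$ is (i). Part (a) follows from (ii), because $2\alpha_{jj}=\E[X_t^2-X_{t-s}^2]$. By (iii), $|v_j-v_{j-1}|\le Cn^{-1/3}(j-1)^{-\nu}$ for $j\ge3$. Together with (i) for the first two terms, this gives (b). Part (c) follows from the first case of (iv) if $|j+1-nr|\ge2$, and from the second case otherwise. Part (d) follows from (v) if $|j-k|\ge2$, and from (i) and Cauchy--Schwarz otherwise.
\end{proof}

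\subsection{Taylor expansion of $\Phi_n(t)$}
Define
\begin{align*}
p_j(y,x)&=\frac{f'''(y)}{12}\,(x^3-3v_jx)+\frac{f^{(5)}(y)}{480}\,(x^5-5v_jx^3),\\
q_j(y,x)&=\frac{f'''(y)}{12}+\frac{f^{(5)}(y)}{480}\,(x^2+4v_j),
\end{align*}
and set
\[
\xi_j=p_j(\hat X_j,\Delta_j),\qquad F_n(t)=\sum_{j=0}^{\Nt-1}\xi_j .
\]

\begin{lemma}\label{taylor}
As $n\to\infty$,
\[\sup_{t\le T}\left|\Phi_n(t)-f(X_t)+f(X_0)-F_n(t)\right|\to0\quad\text{in probability.}\]
\end{lemma}
\begin{proof}
For fixed $y$, consider the odd function $w(x)=f(y+\frac x2)-f(y-\frac x2)$. Its Taylor polynomial of degree six is
\[
f'(y)x+\frac{f'''(y)}{24}x^3+\frac{f^{(5)}(y)}{1920}x^5 .
\]
Since $f^{(7)}$ is bounded, Taylor's formula for $w$, $w'$ and $w''$ gives
\begin{equation}\label{w}
\left|xw'(x)-w(x)-v_jw''(x)-p_j(y,x)\right|\le C\left(|x|^7+v_j|x|^5\right).
\end{equation}
Take $(y,x)=(\hat X_j,\Delta_j)$. Then $xw'(x)$ is the $j$th trapezoidal term in \eqref{Phi}, while $w(x)$ and $4w''(x)$ are the increments of $f(X)$ and $f''(X)$ over $[\frac jn,\frac{j+1}n]$. Summing over $j$,
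\begin{align*}
\Phi_n(t)&=f(X_{\Nt/n})-f(X_0)+F_n(t)\\
&\quad+\frac14\sum_{j=0}^{\Nt-1}v_j\left[f''(X_{\frac{j+1}n})-f''(X_{\frac jn})\right]+\sum_{j=0}^{\Nt-1}R_j,
\end{align*}
where $\E|R_j|\le Cn^{-7/6}$. Thus $\E\sum_{j<nT}|R_j|\le Cn^{-1/6}$. By Abel summation and Lemma \ref{grid}(b), the sum involving $f''$ is at most
\[
\sup|f''|\left(2\max_jv_j+\sum_{j=1}^{nT-1}|v_j-v_{j-1}|\right)\le Cn^{-1/3}
\]
in absolute value, for every path and every $t\le T$. Finally, $f(X_{\Nt/n})\to f(X_t)$ uniformly on $[0,T]$, by continuity.
\end{proof}

\subsection{Integration by parts for the main term}
Three applications of the operator $x-v\partial_x$ give
\begin{gather*}
1\ \mapsto\ x\ \mapsto\ x^2-v\ \mapsto\ x^3-3vx,\\
x^2+4v\ \mapsto\ x^3+2vx\ \mapsto\ x^4-vx^2-2v^2\ \mapsto\ x^5-5vx^3 .
\end{gather*}
Hence $p_j=(x-v_j\partial_x)^3q_j$. Write $Q_{j,l}=\partial_y^lq_j(\hat X_j,\Delta_j)$. Since $f\in{\mathcal C}^8$, Lemma \ref{duality} applies, and for all $G\in\mathcal S$,
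\begin{equation}\label{key}
\E[\xi_jG]=\sum_{l=0}^3\binom3l\alpha_{jj}^l\,\E\left[Q_{j,l}\,D_j^{3-l}G\right],\qquad\text{with }\ \|Q_{j,l}\|_4\le C.
\end{equation}

\begin{remark}
There is a simple reason for this factorization. The operator $x\partial_x-v\partial_x^2-1$ in \eqref{w} multiplies the $k$th Hermite polynomial of variance $v$ by $k-1$. Applied to an odd polynomial, it leaves only Hermite components of degree three or more.
\end{remark}

The term $j^{\lambda-1}$ in Lemma \ref{grid}(c) is harmless on an interval whose length is at most a fixed multiple of its distance from the origin. So we fix $K\ge2$ and consider sums
\begin{equation}\label{S}
S=\sum_{k=a}^{b-1}c_k\xi_k,\qquad 1\le a<b\le\min(Ka,nT),\qquad c_k\in[-K,K],
\end{equation}
with nonrandom coefficients. These belong to $\mathcal S$. In the next two lemmas $m=b-a$, and $C$ may also depend on $K$.

\begin{lemma}\label{deriv}
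For $S$ as in \eqref{S} and $a\le j<b$,
\begin{equation}\label{D123}
\|D_jS\|_4\le Cm^{1/6}n^{-2/3},\qquad\|D_j^2S\|_4\le Cn^{-5/6},\qquad\|D_j^3S\|_4\le Cn^{-1},
\end{equation}
and
\begin{equation}\label{D3}
\Big\|D_j^3S-\frac12\sum_{k=a}^{b-1}c_k\beta_{jk}^3f'''(\hat X_k)\Big\|_4\le Cn^{-5/6-\lambda}.
\end{equation}
\end{lemma}
\begin{proof}
For $a\le k<b$ we have $d_{jk}\le m\le Kj$. Lemma \ref{grid}(c), with $r=k/n$ and $r=(k+1)/n$, therefore gives $|\alpha_{jk}|\le Cn^{-\lambda}d_{jk}^{\lambda-1}$. Since $\lambda>1/6$ and $d_{jk}/n\le T$, this bound and Lemma \ref{grid}(d) yield
\begin{equation}\label{ab}
|\alpha_{jk}|\le Cn^{-\lambda},\qquad|\alpha_{jk}|+n^{1/6}|\beta_{jk}|\le Cn^{-1/6}d_{jk}^{-5/6}.
\end{equation}
By the chain rule, for $r=1,2,3$,
\begin{equation}\label{chain}
D_j^r\xi_k=\sum_{l=0}^r\binom rl\alpha_{jk}^l\beta_{jk}^{r-l}\,\partial_y^l\partial_x^{r-l}p_k(\hat X_k,\Delta_k).
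\end{equation}
The variable $\Delta_k$ is Gaussian with variance $v_k\le Cn^{-1/3}$, so the formula for $p_k$ shows that
\[
\|\partial_y^l\partial_x^{r-l}p_k(\hat X_k,\Delta_k)\|_4\le Cn^{-1/2}\,n^{(r-l)/6}.
\]
The triangle inequality and \eqref{ab} now give
\[
\|D_j^rS\|_4\le Cn^{-1/2-r/6}\sum_{k=a}^{b-1}d_{jk}^{-5r/6}.
\]
The last sum is at most $Cm^{1/6}$ for $r=1$, and at most $C$ for $r=2,3$. This proves \eqref{D123}.

Now take $r=3$. In each term of \eqref{chain} with $l\ge1$, bound one factor $\alpha_{jk}$ by $Cn^{-\lambda}$ and the other factors as before. These terms contribute at most
\[
Cn^{-5/6-\lambda}\sum_kd_{jk}^{-5/3}\le Cn^{-5/6-\lambda}
\]
to the left side of \eqref{D3}. For $l=0$, we have $\|\partial_x^3p_k(\hat X_k,\Delta_k)-\frac12f'''(\hat X_k)\|_4\le Cn^{-1/3}$ and $\sum_k|\beta_{jk}|^3\le Cn^{-1}$. The contribution is at most $Cn^{-4/3}\le Cn^{-5/6-\lambda}$.
\end{proof}

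Our first use of \eqref{key} is with $G=S^3$.

\begin{lemma}\label{moment}
For $S$ as in \eqref{S}, $\|S\|_4\le C(m/n)^{1/2}$.
\end{lemma}
\begin{proof}
Let $\rho=(m/n)^{1/2}$, $h=(mn)^{-1/6}$ and $A=\max(\|S\|_4,\rho)<\infty$. Note that
\[
\rho h=m^{1/3}n^{-2/3},\qquad\rho h^2=m^{1/6}n^{-5/6},\qquad\rho h^3=n^{-1},\qquad mh^3=\rho .
\]
By \eqref{D123}, $\|D_j^rS\|_4\le CAh^r$ for $0\le r\le3$ and $a\le j<b$. The product rule and H\"older's inequality give $\|D_j^r(S^3)\|_{4/3}\le CA^3h^r$. Also $|\alpha_{jj}|\le Cn^{-1/3}\le Ch$, because $m\le nT$. So \eqref{key} gives $|\E[\xi_jS^3]|\le CA^3h^3$, and
\[
\|S\|_4^4=\sum_{j=a}^{b-1}c_j\E[\xi_jS^3]\le Cmh^3A^3=C\rho A^3 .
\]
Since also $\rho^4\le\rho A^3$, we obtain $A^4\le C\rho A^3$, that is, $A\le C\rho$.
\end{proof}

\subsection{Weak convergence of the main term}
Condition (vi) enters only through the following deterministic lemma, whose proof is in Section 5. A {\em step function} means a linear combination of indicators ${\mathbf 1}_{(0,t]}$ with $0<t\le T$.

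\begin{lemma}\label{quad}
Let $g$ be a uniform limit of step functions on $(0,T]$. Suppose the numbers $g_j=g_{j,n}$ satisfy $\max_{1\le j<nT}|g_j-g(\frac{j+1}n)|\to0$. Then
\[
\lim_{n\to\infty}\sum_{j,k=1}^{nT-1}g_jg_k\beta_{jk}^3=\int_0^Tg(t)^2\,d\eta(t),
\]
and the sums are bounded in absolute value by $C\max_jg_j^2$.
\end{lemma}

Fix times $0<t_0<t_1<\dots<t_N\le T$ and real numbers $\kappa_1,\dots,\kappa_N$. Let $c=\sum_{l=1}^N\kappa_l{\mathbf 1}_{(t_{l-1},t_l]}$, and define
\[
S_n=\sum_{l=1}^N\kappa_l\left(F_n(t_l)-F_n(t_{l-1})\right),\qquad\Gamma=\frac1{24}\int_0^Tc(t)^2f'''(X_t)^2\,d\eta(t).
\]
Our second use of \eqref{key} is with $G=Ze^{iuS_n}$.

\begin{lemma}\label{fdd}
For every bounded ${\mathcal F}_T$-measurable $Z$, $\E[Ze^{iS_n}]\to\E[Ze^{-\Gamma/2}]$.
\end{lemma}
\begin{proof}
Since $t_0>0$, for large $n$ the variable $S=S_n$ has the form \eqref{S}, with $a=\lfloor nt_0\rfloor$, $b=\lfloor nt_N\rfloor$, $c_k=c(\frac{k+1}n)$ and $K$ independent of $n$. By Lemma \ref{moment} it is bounded in $L^2$, and $\Gamma$ is bounded. By Lemma \ref{ode}, it remains to check \eqref{stein}.

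Fix $u\in[0,1]$ and a test variable $Z=\phi(X_{r_1},\dots,X_{r_m})$, and let $G=Ze^{iuS}\in\mathcal S$. In this proof $C$ may depend on $K$ and $Z$, and $n$ is large enough that $r_l\ge1/n$ for all $l$. For $a\le j<b$, put
\[
\epsilon_j=n^{-5/12}+|\alpha_{jj}|+\sum_{l=1}^m\left|\E[\Delta_jX_{r_l}]\right|.
\]
By Lemma \ref{grid}(a) and (c),
\begin{equation}\label{eps}
\sum_{j=a}^{b-1}\epsilon_j^3\le C\left(n^{-1/4}+n^{-1}+n^{-3\lambda}\right)\longrightarrow0 .
\end{equation}
We have $|D_j^rZ|\le C\epsilon_j^r$ for $0\le r\le3$. By \eqref{D123}, we also have $\|D_jS\|_4\le Cn^{-1/2}\le C\epsilon_j$ and $\|D_j^2S\|_4\le C\epsilon_j^2$. Expand $D_j^rG$ by the product and chain rules. Each term is a bounded multiple of a product of derivatives of $Z$ and $S$ of total order $r$, and the only term containing $D_j^3S$ is $iuG\,D_j^3S$. H\"older's inequality therefore gives
\[
\|D_j^rG\|_{4/3}\le C\epsilon_j^r\quad(r=0,1,2),\qquad\|D_j^3G-iuG\,D_j^3S\|_{4/3}\le C\epsilon_j^3 .
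\]
Insert these bounds and $|\alpha_{jj}|\le\epsilon_j$ into \eqref{key}, multiply by $c_j$, and sum over $j$. By \eqref{eps},
\begin{equation}\label{almost}
\E[SG]-iu\,\E[\Gamma_nG]\longrightarrow0,\qquad\text{where }\ \Gamma_n=\sum_{j=a}^{b-1}c_jQ_{j,0}\,D_j^3S .
\end{equation}
Since $\|Q_{j,0}-\frac1{12}f'''(\hat X_j)\|_4\le Cn^{-1/3}$, Lemma \ref{deriv} shows that
\[
\Big\|\Gamma_n-\frac1{24}\sum_{j,k=a}^{b-1}c_jc_kf'''(\hat X_j)f'''(\hat X_k)\beta_{jk}^3\Big\|_1\le C\left(n^{-1/3}+n^{1/6-\lambda}\right).
\]
The right side tends to zero because $\lambda>1/6$. Apply Lemma \ref{quad} to each path, with $g(t)=c(t)f'''(X_t)$ and $g_j=c(\frac{j+1}n)f'''(\hat X_j)$; note that $g_j=0$ unless $a\le j<b$. By bounded convergence, $\Gamma_n\to\Gamma$ in $L^1$. As $G$ is uniformly bounded, \eqref{almost} now gives \eqref{stein}.
\end{proof}

\subsection{Relative compactness and conclusion}
Let $\tilde F_n$ be the process that agrees with $F_n$ at the points $j/n$ and is linear between them.

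\begin{lemma}\label{tight}
The sequence $\tilde F_n$ is tight in ${\mathcal C}[0,T]$, and $\sup_{t\le T}|\tilde F_n(t)-F_n(t)|\to0$ in probability.
\end{lemma}
\begin{proof}
From its definition, $\|\xi_j\|_4\le Cn^{-1/2}$. So $\E[\max_{j<nT}\xi_j^4]\le C/n$, which gives the second assertion. For the first, we claim that
\begin{equation}\label{all}
\Big\|\sum_{j=a}^{b-1}\xi_j\Big\|_4\le C\left(\frac{b-a}n\right)^{1/2}\qquad\text{for all }\ 0\le a<b\le nT.
\end{equation}
By treating $\xi_0$ separately, we may assume $a\ge1$. Cut $[a,b)$ at the points $2a,4a,8a,\dots$. Lemma \ref{moment}, with $K=2$, applies to each piece. All the pieces have length at most $b-a$, and apart from the last piece the lengths double at each step. Their square roots thus add up to at most $C(b-a)^{1/2}$, which proves \eqref{all}.

If $s<t$ lie in one cell $[\frac jn,\frac{j+1}n]$, then
\[
\|\tilde F_n(t)-\tilde F_n(s)\|_4=n(t-s)\|\xi_j\|_4\le C(t-s)^{1/2}.
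\]
For general $s<t$, split $[s,t]$ at its first and last grid points and use \eqref{all} for the middle part. We obtain the same upper bound, so Kolmogorov's criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M_t=\frac{\sqrt6}{12}\int_0^tf'''(X_s)\,dB_s$. Given $X$, the variable $\sum_l\kappa_l(M_{t_l}-M_{t_{l-1}})$ is centered Gaussian with variance $\Gamma$, because $(\sqrt6/12)^2=1/24$.

By Lemma \ref{tight}, the pairs $(X,\tilde F_n)$ are tight in ${\mathcal C}([0,T];\R^2)$. Let $(X',M')$ be a limit in law along a subsequence. Apply Lemma \ref{fdd} with $Z=\exp(i\sum_l\mu_lX_{t_l})$, for arbitrary real $\mu_l$ and $\kappa_l$. Since $\tilde F_n-F_n\to0$ in probability, the vectors
\[
\left(X'_{t_l},\,M'_{t_l}-M'_{t_{l-1}}\right)_{1\le l\le N}\qquad\text{and}\qquad\left(X_{t_l},\,M_{t_l}-M_{t_{l-1}}\right)_{1\le l\le N}
\]
have the same characteristic function. Let $t_0\downarrow0$. Both $M'$ and $M$ are continuous and start at zero, so $(X',M')$ and $(X,M)$ have the same finite-dimensional distributions. Hence $(X,\tilde F_n)\law(X,M)$, and by the continuous mapping theorem,
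\[
\left(X,\ f(X)-f(X_0)+\tilde F_n\right)\law\left(X,\ f(X)-f(X_0)+M\right)
\]
in ${\mathcal C}([0,T];\R^2)$. By Lemmas \ref{taylor} and \ref{tight}, the uniform distance between the left side and $(X,\Phi_n)$ tends to zero in probability. The Skorohod distance is at most the uniform distance, so the theorem follows.
\end{proof}

\section{Examples of suitable processes}
Our conditions on $X$ are exactly those of \cite{HN}, so Theorem \ref{main} applies to the processes for which they are checked in Section 4 of that paper. These are bifractional Brownian motion with $HK=1/6$ and $H\le1/2$, its extension to $1<K<2$, and sub-fractional Brownian motion with parameter $1/3$.

For fBm with $H=1/6$, one has
\[
\eta(t)=\frac t8\sum_{k\in{\mathbb Z}}\left(|k+1|^{1/3}-2|k|^{1/3}+|k-1|^{1/3}\right)^3 .
\]
If $f(x)=x^3$, then $\Phi_n(t)=X_{\Nt/n}^3+\frac12\sum_{j<\Nt}\Delta_j^3$. The theorem then says that the signed cubic variation converges in law to an independent Brownian motion with variance $6\eta(t)$, in agreement with \cite{NRS}.

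\section{Proof of Lemma \ref{quad}}
By Lemma \ref{grid}(d), $\sum_{j,k=1}^{nT-1}|\beta_{jk}|^3\le C$. This gives the stated bound. It also allows us to assume, by uniform approximation, that $g$ is a step function and $g_j=g(\frac{j+1}n)$. By bilinearity, it is then enough to show that for $0<s\le t\le T$,
\[
\lim_{n\to\infty}\sum_{j=1}^{\lfloor ns\rfloor-1}\ \sum_{k=1}^{\Nt-1}\beta_{jk}^3=\eta(s).
\]
For each $d\ge1$, at most $d$ pairs satisfy $j<\lfloor ns\rfloor\le k$ and $k-j=d$. By Lemma \ref{grid}(d), the terms with $k\ge\lfloor ns\rfloor$ therefore contribute at most $Cn^{-1}\sum_{d\ge1}d^{-2}$ in absolute value. So we may take $t=s$.

The sum now differs from the one in (vi) only in that the index $0$ is missing. Define $e_j\in L^2(\Omega^3,P^{\otimes3})$ by $e_j(\omega_1,\omega_2,\omega_3)=\Delta_j(\omega_1)\Delta_j(\omega_2)\Delta_j(\omega_3)$, so that $\langle e_j,e_k\rangle=\beta_{jk}^3$. Condition (vi) says that $\|\sum_{j=0}^{\lfloor ns\rfloor-1}e_j\|\to\eta(s)^{1/2}$. Removing $e_0$ changes this norm by at most $\|e_0\|=v_0^{3/2}\le Cn^{-1/2}$, so the limit is unchanged. \qed

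\end{document}
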